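\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rms}[1]{\left\|#1\right\|_{\mathrm{rms}}}

\begin{document}

\title{Information recovery is predictable: the optimal fidelity and the
Page curve from the spectrum of Hawking radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-thermal spectrum of Parikh and Wilczek balances the entropy of a
black hole against that of its radiation. Such a balance does not tell
whether, or when, a quantum state can be retrieved. We prove that if emission
is unitary and the black hole scrambles between emissions, the spectrum fixes
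the answer. Up to an explicit error, the best fidelity that any decoder can
reach for a $k$-dimensional message is $f+(1-f)/k^{2}$. Here $f$ is the
probability that the entropy carried by the emitted sequence exceeds the
remaining black hole entropy by more than $\ln k$. Energy is conserved
exactly, and the greybody factors and emission amplitudes are arbitrary. For
a Schwarzschild black hole, $f$ is an error function whose width we compute.
If absorption does not depend on the microstate, the spectrum also gives the
mean entropy of the radiation across the Page time, with an error that
vanishes as $\ln^{2}S_{\mathrm{BH}}/\sqrt{S_{\mathrm{BH}}}$. Unitarity itself
cannot be inferred from the spectrum.
\end{abstract}

\pacs{03.67.-a, 04.70.Dy, 04.60.-m}
\maketitle

Information that is conserved ought to be retrievable. For a closed quantum
system this is automatic, since its evolution can be reversed. For an observer
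who holds only a part of the system it becomes a quantitative question, and
the question is most pressing when that part is the radiation from a black
hole.

What does it mean to retrieve a quantum state? Let a message of dimension $k$
be maximally entangled with a reference system. After the message has gone
through some process, the observer applies a decoder and tries to restore the
entangled state. The largest attainable overlap with that state is the optimal
entanglement fidelity $F$ \cite{nc00}. It equals $1$ for perfect recovery and
$1/k^{2}$ for a blind guess. A simple example lies in between. A courier who
delivers the message with probability $f$, and otherwise reports it lost,
provides $F=f+(1-f)/k^{2}$. We will find that an evaporating black hole
performs just as well as such a courier, and no better.

Historically, Hawking's calculation \cite{swh75,swh76} suggested that nothing
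is ever delivered. Parikh and Wilczek later found that energy conservation
makes the spectrum non-thermal \cite{pw00}. Zhang, Cai, Zhan, and You assigned
an entropy $-\ln\Gamma$ to an emission of probability $\Gamma$, and showed
that these entropies add up to the Bekenstein-Hawking entropy when the black
hole is exhausted \cite{zcyz09,zczy13} (see also Ref.~\cite{iy10}). They
concluded that the radiation is unitary, with an entropy production ratio
$R=1$. Their argument sets the prefactor of the tunneling rate to one, and it
involves no decoder. Moreover, as Mathur has stressed, a balance of
probabilities does not settle the entanglement of the radiation
\cite{mathur11}.

A second line of work assumes unitarity and models the black hole by random
unitaries \cite{page93,hp07}, which can also be used to motivate the tunneling
rate \cite{bp11}. The time of recovery is known to leading order in the
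entropy, also for irreversible evaporation \cite{page13,hpen19} and for a
sequence of energy conserving steps \cite{ghklt23}. The island formula gives
the same time \cite{pen20,aemm19}.

Less is known inside the transition. Penington observed that fluctuations of
the evaporation smear it out, and suggested that the entropy might then be
computable to within $O(S_{\mathrm{BH}}^{-1/2})$ (Sec.~4.4 of
Ref.~\cite{pen20}). The work closest to ours is that of Penington, Shenker,
Stanford, and Yang \cite{pssy22}. By summing planar geometries in a static
model of two-dimensional gravity, they obtained a rounded Page curve. They
also found that the success of one decoder, the Petz map, is given by the
fraction of the thermal ensemble that is past the Page time. The idea that
such a fraction governs the transition is due to these authors. Corrections of
order $\sqrt{S_{\mathrm{BH}}}$ to the entropy have been found in other
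equilibrium settings \cite{ms19,dw20,mww20}, and a general argument justifies
them up to a logarithmic error \cite{ap21}. Recovery at finite temperature was
studied in an equilibrium approximation in Ref.~\cite{vksl21}. Nakata,
Wakakuwa, and Koashi bounded the recovery error under a conservation law,
found a delay, and proposed a criterion that counts states sector by sector
\cite{nwk23}.

In this essay we solve the transition for a black hole that evaporates one
emission at a time, with a prescribed spectrum. The main result,
Eq.~(\ref{main}), consists of a decoder and a matching bound on \textit{all}
decoders. It holds at finite size, for messages ranging from one qubit to all
but logarithmically many qubits of the black hole. The second result,
Eq.~(\ref{sharp}), gives the Page curve with an error that vanishes for a
large black hole. Within our model, and up to logarithms, it reaches the
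precision suggested by Penington. To our knowledge neither result has been
obtained before. The proofs use only second moments, with no replica
continuation or saddle point approximation.

We begin with the spectrum, in units $k_{B}=\hbar=c=G=1$. The black hole has
finitely many levels $m$, specified by its mass and other additive charges.
Level $m$ contains $d_{m}=e^{S_{m}}$ states, and $m=0$ is the initial level.
An emission outcome $a$ records everything that a detector can resolve, and
takes a definite level $m$ to a definite level $m'$. We assume that it lowers
the mass and does not raise $S_{m}$. We order the levels by decreasing mass,
so every emission leads to a later level. The probabilities of the outcomes
leaving $m$ add up to one, and we write them as
\begin{equation}
p_{a}=\gamma_{a}\exp(S_{m'}-S_{m}).  \label{pw}
\end{equation}
For a Schwarzschild black hole of mass $M$ emitting an energy $E$, the
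exponential is the tunneling factor $\exp[-8\pi E(M-E/2)]$ of
Ref.~\cite{pw00}. The prefactor $\gamma_{a}$ contains the normalization and
the greybody factors.

Our assumptions about the dynamics are three. First, emission is unitary, so
it is described by operators $K_{a}$ from the states of $m$ to those of $m'$
that together form an isometry. Second, a microcanonical black hole emits the
diagonal density matrix with entries $p_{a}$. These two assumptions read
\begin{equation}
\sum_{a\ \mathrm{leaving}\ m}K_{a}^{\dagger}K_{a}=1,\qquad
\Tr K_{a}^{\dagger}K_{b}=d_{m}p_{a}\delta_{ab}\quad(a,b:m\to m').
\label{vertex}
\end{equation}
Apart from this, the $K_{a}$ are arbitrary fixed operators. Third, before it
emits from level $m$, the black hole is scrambled by a unitary $U_{m}$ acting
within that level. The $U_{m}$ are drawn independently from the Haar measure,
or from any unitary 2-design, and $\EE$ denotes the average over them. Each is
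drawn only once, so a realization is a single time-independent dynamics.

Which spectra admit such a dynamics? The operator $D_{a}=K_{a}K_{a}^{\dagger}$
obeys
\begin{equation}
0\le D_{a}\le1,\qquad \Tr D_{a}=d_{m}p_{a}=\gamma_{a}d_{m'}.  \label{D}
\end{equation}
Hence $\gamma_{a}\le1$: \textit{the tunneling factor is the largest
probability that unitarity allows}. This condition is very nearly sufficient.
Suppose that each $\gamma_{a}$ either equals $1$ or is at most $1-1/d_{m'}$,
and that at most $d_{m'}$ outcomes connect $m$ to $m'$. Cut the interval
$[0,d_{m}]$ into consecutive pieces of lengths $d_{m}p_{a}$, starting with
those that have $\gamma_{a}=1$. Let $\mu_{ai}$ be the length that piece $a$
shares with the cell $[i-1,i]$. Assign distinct residues $c_{a}$ modulo
$d_{m'}$ to the outcomes $m\to m'$, and set
\begin{equation}
K_{a}=\sum_{i=1}^{d_{m}}\sqrt{\mu_{ai}}\;
|(i+c_{a})\bmod d_{m'}\rangle\langle i|.  \label{build}
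\end{equation}
Each piece overlaps at most $d_{m'}$ consecutive cells, so
$K_{a}^{\dagger}K_{a}$ is diagonal with entries $\mu_{ai}$. Distinct residues
give $\Tr K_{a}^{\dagger}K_{b}=0$, and Eq.~(\ref{vertex}) follows. A thermal
spectrum differs from the tunneling one by a factor $\exp(-4\pi E^{2})$ in
$\gamma_{a}$, so it is covered as well.

How much can be retrieved from the radiation? Call a sequence of outcomes
$h=(a_{1},\dots,a_{n})$ that starts at level $0$ a history. Let
\begin{equation}
P(h)=p_{a_{1}}\cdots p_{a_{n}},\qquad I(h)=-\ln P(h),
\end{equation}
and let $d_{h}=e^{S_{h}}$ be the dimension of the level at which $h$ ends. The
quantity $I(h)$ is the entropy that Ref.~\cite{zczy13} assigns to the
emissions. The observer collects radiation until some stopping rule is met,
such as a given number of emissions or a given radiated energy. Let $\cH$ be
the set of histories at which collection stops. For a set $\cA$ of histories,
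$P(\cA)$ means $\sum_{h\in\cA}P(h)$, and likewise for other functions of $h$.

Initially, a subspace of level $0$ with dimension $k\ell$ is in a maximally
entangled state $|\Phi\rangle$ with two systems. One is the reference $Q$, of
dimension $k$. The other is a memory $C$, of dimension $\ell$, held by the
observer. The case $\ell=1$ describes a newly formed black hole, and
$k\ell=d_{0}$ describes the old black hole of Ref.~\cite{hp07}. Let $V_{h}$ be
the time-ordered product of the operators $K_{a}U_{m}$ along $h$. The final
state is
\begin{equation}
|\Psi\rangle=\sum_{h\in\cH}|h\rangle_{\mathrm{rad}}\otimes V_{h}|\Phi\rangle,
\end{equation}
with orthonormal radiation states $|h\rangle$. We write
$P_{U}(h)=\|V_{h}|\Phi\rangle\|^{2}$ for the actual probability of $h$. The
fidelity $F$ is optimized over all decoders acting on $C$ and the radiation.
The decoder may depend on the $U_{m}$.

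The outcome is controlled by the surplus of a history and by the probability
that this surplus is positive,
\begin{equation}
J(h)=I(h)-S_{h}-\ln(k/\ell),\qquad f=\sum_{h\in\cH:\,J(h)>0}P(h).  \label{J}
\end{equation}
To state the error, discard the levels that no history in $\cH$ visits, and
choose an integer $N\ge2$ no smaller than the number of levels that remain.
Choose also $\lambda\ge6\ln N$. Call a history \textit{regular} if
$S_{h}\ge\lambda$ and each of its emissions has $p_{a}\ge1/N$. Let $\cG$ and
$\cL$ be the sets of regular histories in $\cH$ with $J>\lambda$ and with
$J<-\lambda$, respectively, and put
\begin{equation}
w=1-P(\cG)-P(\cL),\qquad \eta=N^{3}e^{-\lambda/2}\le1.
\end{equation}
Our main result is the following. \textit{For any operators obeying
Eq.~(\ref{vertex}), any stopping rule, and any message with
$\ln(k/\ell)\le S_{0}-\lambda$,}
\begin{equation}
\EE\left|F-f-\frac{1-f}{k^{2}}\right|\le w+3\eta.  \label{main}
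\end{equation}
Both $f$ and the error are computed from the spectrum and the level entropies
alone. In the Schwarzschild case below, $\lambda$ is logarithmic in the
entropy while $J$ spreads over its square root, so $w$ is small. Since the
absolute value is inside the average, the formula then holds for most
individual dynamics.

We now prove Eq.~(\ref{main}), starting with three estimates. They rest on the
standard averages $\EE\,UXU^{\dagger}=(\Tr X)/d$ and
\begin{equation}
\EE\,UXU^{\dagger}\otimes UYU^{\dagger}=\alpha+\beta\,\mathrm{SWAP},
\label{twirl}
\end{equation}
valid in dimension $d$, where
\begin{equation}
\alpha=\frac{\Tr X\Tr Y-\Tr(XY)/d}{d^{2}-1},\qquad
\beta=\frac{\Tr(XY)-\Tr X\Tr Y/d}{d^{2}-1}.
\end{equation}
Write $\cK_{a}(X)=K_{a}U_{m}XU_{m}^{\dagger}K_{a}^{\dagger}$. For
$a,b:m\to m'$, an average over $U_{m}$ and Eq.~(\ref{vertex}) give
\begin{equation}
\EE\,\cK_{a}(X)=\frac{\Tr X}{d_{m}}D_{a},\qquad
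\EE\Tr[\cK_{a}(X)\cK_{b}(Y)]
=\alpha\Tr(D_{a}D_{b})+\beta\,d_{m}^{2}p_{a}^{2}\delta_{ab}.  \label{step}
\end{equation}
Averaging from the last step backwards shows that
$\EE\,V_{h}^{\dagger}V_{h}=P(h)$ times the identity. No history visits a level
twice, so its length is less than $N$. For the same reason, the histories
ending at one level are mutually exclusive, and their operators
$V_{h}^{\dagger}V_{h}$ sum to at most $1$. From now on $d\ge e^{\lambda}$ is
the dimension of the last level under consideration. All levels leading to it
have $d_{m}\ge d$, and hence
\begin{equation}
\frac{d_{m}^{2}}{d_{m}^{2}-1}\le\kappa\equiv\frac{1}{1-d^{-2}},\qquad
\kappa^{N}\le1+\frac{2N}{d^{2}}\le2.  \label{kappa}
\end{equation}

The first estimate says that the prescribed statistics are reproduced. Start
the black hole in a pure state. By Eq.~(\ref{twirl}), an emission $a$
multiplies the mean square of the probability of a history by
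\begin{equation*}
\frac{(\Tr D_{a})^{2}+\Tr D_{a}^{2}}{d_{m}(d_{m}+1)}
\le p_{a}^{2}+\frac{p_{a}}{d_{m}}.
\end{equation*}
Along a regular history this is at most $p_{a}^{2}(1+N/d_{h})$. Therefore
\begin{equation}
\EE\,P_{U}(h)^{2}\le P(h)^{2}\left(1+2N^{2}/d_{h}\right),  \label{count}
\end{equation}
and convexity extends the bound to mixed initial states. Since
$\EE P_{U}(h)=P(h)$, it follows that $\EE|P_{U}(h)-P(h)|\le\eta P(h)$.

The second estimate says that each emission contracts traceless operators. Let
$a$ run over outcomes that end at a common level. Let $X_{a}$ be a Hermitian
operator on $Q$ and the level from which $a$ starts. Suppose that its partial
trace $\Tr_{\mathrm{BH}}X_{a}$ over the black hole vanishes, and that $X_{a}$
depends only on the unitaries of levels earlier than its own. With
$\|X\|_{2}^{2}=\Tr X^{\dagger}X$, we then have
\begin{equation}
\EE\Big\|\sum_{a}\cK_{a}(X_{a})\Big\|_{2}^{2}
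\le\kappa\sum_{a}p_{a}^{2}\,\EE\|X_{a}\|_{2}^{2}.  \label{contract}
\end{equation}
To see this, expand in an orthonormal Hermitian basis of operators on $Q$,
which reduces the claim to the case without $Q$. A cross term between outcomes
starting at different levels vanishes when the later of the two unitaries is
averaged. For the outcomes starting at one level $m$, we use
Eq.~(\ref{step}). The $\beta$ terms are bounded by the corresponding terms on
the right of Eq.~(\ref{contract}). The $\alpha$ terms add up to
$-\|\sum_{a}X_{a}\otimes D_{a}\|_{2}^{2}/[d_{m}(d_{m}^{2}-1)]$, which is not
positive.

The third estimate limits the overlap between the black hole states left by
different histories. Let $\rho(h)=V_{h}\rho_{0}V_{h}^{\dagger}$, where
$\rho_{0}$ is the initial reduced state of the black hole. Let $\rho_{m}$ be
the sum of $\rho(h)$ over all histories that reach $m$ through the retained
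levels, whether or not they lie in $\cH$. Then $\Tr\rho_{m}\le1$. For a
regular history $h$ ending at $m$, we claim that
\begin{equation}
W(h)\equiv\EE\Tr[\rho(h)\rho_{m}]
\le\frac{P(h)^{2}}{k\ell}+\frac{2N^{3}P(h)}{d_{h}}.  \label{overlap}
\end{equation}
Extend $h$ by an outcome $a:m\to m'$. Then $W(ha)$ is the sum, over levels $j$
and outcomes $b:j\to m'$, of $\EE\Tr[\cK_{a}(\rho(h))\cK_{b}(\rho_{j})]$.
There are three cases, and each uses Eq.~(\ref{D}).

(i) If $j=m$, apply Eq.~(\ref{step}) and drop the negative parts of $\alpha$
and $\beta$. Since $\sum_{b}\Tr(D_{a}D_{b})\le d_{m}$, this level contributes
at most $\kappa[p_{a}^{2}W(h)+P(h)/d_{m}]$.

(ii) If $j$ is earlier than $m$, then $U_{m}$ occurs only in $\cK_{a}$. Its
average turns the first factor into $P_{U}(h)D_{a}/d_{m}\le P_{U}(h)/d_{m}$.
Since $\sum_{b}\Tr\cK_{b}(\rho_{j})\le1$, this level contributes at most
$P(h)/d_{m}$.

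(iii) If $j$ is later than $m$, average over $U_{j}$ first. The second factor
is then bounded by the fixed operator $D_{b}/d_{j}$, whose trace is $p_{b}$.
The first factor averages to $P(h)D_{a}/d_{m}$, so this level also contributes
at most $P(h)/d_{m}$.

Adding the levels and using $P(h)\le NP(ha)$ gives
$W(ha)\le\kappa[p_{a}^{2}W(h)+N^{2}P(ha)/d]$. The empty history has
$W=1/(k\ell)$. After $n\le N-1$ steps we therefore have
$W(h)\le\kappa^{n}[P(h)^{2}/(k\ell)+nN^{2}P(h)/d]$. Together with
Eq.~(\ref{kappa}), this proves Eq.~(\ref{overlap}).

How is the message decoded? We follow the decoupling method \cite{hp07,dbwr14},
and show that the black hole has forgotten $Q$ on the histories in $\cG$. Let
$\pi$ denote a maximally mixed state, and define
\begin{equation}
X_{0}=\Tr_{C}|\Phi\rangle\langle\Phi|-\pi_{Q}\otimes\rho_{0},\qquad
X(h)=V_{h}X_{0}V_{h}^{\dagger}.
\end{equation}
Here $\Tr_{\mathrm{BH}}X_{0}=0$ and $\|X_{0}\|_{2}^{2}=(1-k^{-2})/\ell$. For a
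set $\cA$ of regular histories ending at one level, split
$X(\cA)=X^{\circ}(\cA)+X_{Q}(\cA)\otimes\pi$, where
$X_{Q}=\Tr_{\mathrm{BH}}X$. The two parts are orthogonal, so
$\|X^{\circ}\|_{2}\le\|X\|_{2}$.

The part $X_{Q}$ vanishes for the empty history. Otherwise it equals
$\Tr_{\mathrm{BH}}(AU_{0}X_{0}U_{0}^{\dagger})$, where
$A=\sum_{h\in\cA}U_{0}V_{h}^{\dagger}V_{h}U_{0}^{\dagger}$ does not depend on
$U_{0}$. We have $0\le A\le1$ and $\EE\Tr A=d_{0}P(\cA)$. Using
Eq.~(\ref{twirl}) for $U_{0}$, and $k\le d_{0}$, we find
\begin{equation}
\EE\|X_{Q}(\cA)\|_{2}^{2}
\le\frac{\|X_{0}\|_{2}^{2}\,\EE\Tr A^{2}}{d_{0}^{2}-1}
\le\frac{P(\cA)}{\ell d_{0}}.  \label{leak}
\end{equation}
Next, sort the histories by their last emission. Let
$\cA_{a}=\{h:ha\in\cA\}$, and let $m(a)$ be the level from which $a$ starts.
Then
\begin{equation}
X(\cA)=\sum_{a}\cK_{a}\big(X^{\circ}(\cA_{a})\big)
+\sum_{a}X_{Q}(\cA_{a})\otimes\frac{D_{a}}{d_{m(a)}}.  \label{peel}
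\end{equation}
Equation (\ref{contract}) applies to the first sum. In the second,
$\|D_{a}/d_{m(a)}\|_{2}^{2}\le p_{a}/d$, and there are at most $N^{2}$ terms
because each has $p_{a}\ge1/N$. Also $\sum_{a}p_{a}P(\cA_{a})=P(\cA)$. Write
$\rms{X}=(\EE\|X\|_{2}^{2})^{1/2}$. Equation (\ref{leak}) and the triangle and
Cauchy-Schwarz inequalities give
\begin{equation}
\rms{X(\cA)}\le\Big(\kappa\sum_{a}p_{a}^{2}\rms{X(\cA_{a})}^{2}\Big)^{1/2}
+N\Big(\frac{P(\cA)}{\ell d_{0}d}\Big)^{1/2}.
\end{equation}
Induction on the greatest length $n$ of a history in $\cA$, using Minkowski's
inequality and $p_{a}^{2}\le p_{a}$, then yields
\begin{equation}
\rms{X(\cA)}\le\frac{\kappa^{n/2}}{\sqrt{\ell}}
\left[\Big(\sum_{h\in\cA}P(h)^{2}\Big)^{1/2}
+nN\Big(\frac{P(\cA)}{d_{0}d}\Big)^{1/2}\right].
\end{equation}
Apply this to the set $\cG_{m}$ of histories in $\cG$ that end at $m$. They
obey $kd_{m}P(h)/\ell=e^{-J(h)}<e^{-\lambda}$, and
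$k/(\ell d_{0})\le e^{-\lambda}$ by hypothesis. The trace norm obeys
$\|X\|_{1}\le\sqrt{kd_{m}}\,\|X\|_{2}$. For
$\zeta=\sum_{m}\|X(\cG_{m})\|_{1}$ we thus obtain
\begin{equation}
\EE\zeta\le\sqrt{2}\,N^{2}e^{-\lambda/2}\sum_{m}\sqrt{P(\cG_{m})}
\le\sqrt{2}\,N^{5/2}e^{-\lambda/2}\le\eta.  \label{zeta}
\end{equation}

The observer now measures which of the sets $\cG_{m}$, if any, contains the
history, without resolving the history itself. The outcome $\cG_{m}$ has
probability $q=P_{U}(\cG_{m})$. It leaves $Q$ and the black hole in a state
whose distance, in trace norm, from a product with $\pi_{Q}$ is
$\|X(\cG_{m})\|_{1}/q$. The observer holds the purification of this state. By
Uhlmann's theorem and the Fuchs-van de Graaf inequality \cite{nc00}, there is
a decoder for this outcome that contributes at least
\begin{equation*}
q\left[1-\frac{\|X(\cG_{m})\|_{1}}{2q}\right]^{2}\ge q-\|X(\cG_{m})\|_{1}
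\end{equation*}
to the fidelity. If the history is not in $\cG$, the observer prepares a
maximally mixed state, which has fidelity $1/k^{2}$. Hence
\begin{equation}
F\ge P_{U}(\cG)+\frac{1-P_{U}(\cG)}{k^{2}}-\zeta.  \label{lower}
\end{equation}

Could a different decoder do better, perhaps by using the coherence that this
measurement destroys? Let $\sigma$ be the joint state of $Q$, $C$, and the
radiation. The fidelity of any decoder is $\Tr(T\sigma)$, where $T$ is the
image of the maximally entangled projector under the adjoint of the decoder.
This adjoint is completely positive and unital, so
\begin{equation}
0\le T\le1,\qquad \Tr_{Q}T=1/k.  \label{T}
\end{equation}
Let $\Pi$ project the radiation onto the histories in $\cL$, let
$\Pi'=1-\Pi$, and put
\begin{equation}
\bar\sigma=\pi_{QC}\otimes\sum_{h\in\cL}P(h)|h\rangle\langle h|,\qquad
\Delta=\Pi\sigma-\bar\sigma.
\end{equation}
The state splits exactly as
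\begin{equation}
\sigma=\Pi'\sigma\Pi'+\bar\sigma+\Delta+(\Delta\Pi')^{\dagger}.
\end{equation}
By Eq.~(\ref{T}), the first term contributes at most $1-P_{U}(\cL)$ to
$\Tr(T\sigma)$, and the second contributes $P(\cL)/k^{2}$. Since
$\|T\bar\sigma^{1/2}\|_{2}^{2}\le\Tr(T\bar\sigma)\le1/k^{2}$, the
Cauchy-Schwarz inequality bounds each of the last two contributions in modulus
by $\xi=\|\bar\sigma^{-1/2}\Delta\|_{2}/k$, with the inverse taken on the
range of $\Pi$. The number $\xi$ does not depend on the decoder, so
\begin{equation}
F\le1-P_{U}(\cL)+\frac{P(\cL)}{k^{2}}+2\xi.  \label{upper}
\end{equation}
To estimate $\xi$, consider the blocks
$\sigma_{hh'}=\langle h|\sigma|h'\rangle$. Each is the transpose of
$V_{h'}^{\dagger}V_{h}/(k\ell)$ restricted to the initial subspace. Thus
$\|\sigma_{hh'}\|_{2}^{2}=\Tr[\rho(h)\rho(h')]$ and
$\EE\sigma_{hh}=P(h)\pi_{QC}$. Subtracting $\bar\sigma$ therefore cancels
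exactly the first term of Eq.~(\ref{overlap}), and
\begin{equation}
\EE\xi^{2}\le\sum_{h\in\cL}\frac{\ell}{kP(h)}
\left[W(h)-\frac{P(h)^{2}}{k\ell}\right]
\le2N^{3}\sum_{h\in\cL}P(h)e^{J(h)}\le2N^{3}e^{-\lambda}.
\end{equation}
This gives $2\EE\xi\le\eta$. By Eq.~(\ref{count}), replacing $P_{U}$ by $P$ in
Eqs.~(\ref{lower}) and (\ref{upper}) costs a total of at most $\eta$ on
average. Finally, $P(\cG)\ge f-w$ and $P(\cL)\ge1-f-w$. Together with
Eq.~(\ref{zeta}), this completes the proof of Eq.~(\ref{main}).

What is the entropy of the radiation along the way? Take a pure initial state,
$k=\ell=1$, and suppose that every history in $\cH$ is regular. Let $f_{m}$ be
the part of $f$ that comes from histories ending at $m$, and define
\begin{equation}
S_{*}=\sum_{h\in\cH}P(h)\min\{I(h),S_{h}\}-\sum_{m}f_{m}\ln f_{m}.
\label{Sstar}
\end{equation}
The first term takes Page's minimum separately for each history, much as
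Ref.~\cite{mww20} does for states of fixed area. The second term is needed to
go below logarithmic accuracy. \textit{The von Neumann entropy
$S_{\mathrm{rad}}$ of the radiation obeys
$0\le S_{*}-\EE S_{\mathrm{rad}}\le6\ln N$. If in addition
$D_{a}=\gamma_{a}1$ for all $a$, then}
\begin{equation}
0\le S_{*}-\EE S_{\mathrm{rad}}\le4\lambda w+\eta.  \label{sharp}
\end{equation}

The added condition says that the reverse process, with amplitude
$K_{a}^{\dagger}$, has the same probability for every microstate. It can be
met, for example, when the $d_{m}$ are powers of two and $\gamma_{a}=1/Z$ for
an integer $Z$. Listed by decreasing $d_{m'}$, the outcomes leaving $m$ then
fall into $Z$ consecutive groups, each with $\sum d_{m'}=d_{m}$. One applies
Eq.~(\ref{build}) to each group as if its prefactors were one, keeps all
residues for a given $m'$ distinct, and divides by $\sqrt{Z}$.

For the proof, write $S[X]=-\Tr X\ln X$ for any positive operator. The total
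state is pure, so $S_{\mathrm{rad}}=S[\rho(\cH)]$. Operator monotonicity of
the logarithm gives $S[X+Y]\le S[X]+S[Y]$. A history with $J\le0$ contributes
a term of rank one, with $S[\rho(h)]=-P_{U}(h)\ln P_{U}(h)$. The histories
with $J>0$ that end at $m$ together contribute at most $q\ln(d_{m}/q)$, where
$q$ is their total probability under $P_{U}$. Both expressions are concave in
the probabilities, so $\EE S_{\mathrm{rad}}\le S_{*}$.

In the other direction, let $h\in\cA\subseteq\cH$. Jensen's inequality gives
$-\Tr[\rho(h)\ln\rho(\cA)]\ge x\ln(x/y)$, with $x=\Tr\rho(h)$ and
$y=\Tr[\rho(h)\rho(\cA)]$. The function $x\ln(x/y)$ is jointly convex, so
Eq.~(\ref{overlap}) implies
\begin{equation}
\EE S[\rho(\cA)]\ge-\sum_{h\in\cA}P(h)
\ln\left(e^{-I(h)}+2N^{3}e^{-S_{h}}\right).  \label{jensen}
\end{equation}
Take $\cA=\cH$ and use $-\sum_{m}f_{m}\ln f_{m}\le\ln N$. Then
$S_{*}-\EE S_{\mathrm{rad}}\le\ln[N(1+2N^{3})]\le6\ln N$, which is the first
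claim.

Now let $D_{a}=\gamma_{a}1$. Put $g_{m}=P(\cG_{m})$, and let $Y_{m}$ be the
traceless part of $\rho(\cG_{m})$. When $\rho$ is decomposed as in
Eq.~(\ref{peel}), the second sum is a multiple of the identity. The traceless
parts therefore obey the recursion (\ref{contract}) with no additional term,
and $\EE\|Y_{m}\|_{2}^{2}\le2\sum_{h\in\cG_{m}}P(h)^{2}$. Using also
Eq.~(\ref{count}), we find
\begin{equation}
\EE\|Y_{m}\|_{2}^{2}\le\frac{2e^{-\lambda}g_{m}}{d_{m}},\qquad
\EE\Tr\rho(\cG_{m})^{2}\le\frac{g_{m}(g_{m}+3N^{2}e^{-\lambda})}{d_{m}}.
\label{flat}
\end{equation}
Let $\cB$ be the set of borderline histories, with $|J|\le\lambda$, so that
$P(\cB)=w$. Apply Eq.~(\ref{jensen}) to $\cL$ and to $\cB$. Apply the same
convexity argument to each $\cG_{m}$ as a whole, with $x=\Tr\rho(\cG_{m})$ and
$y=\Tr\rho(\cG_{m})^{2}$. The results are
\begin{eqnarray}
\EE S[\rho(\cL)]&\ge&\sum_{h\in\cL}P(h)I(h)-2N^{3}e^{-\lambda},  \notag\\
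\EE S[\rho(\cB)]&\ge&\sum_{h\in\cB}P(h)\min\{I(h),S_{h}\}-\lambda w,
\label{three}\\
\EE S[\rho(\cG)]&\ge&\sum_{m}g_{m}(S_{m}-\ln g_{m})-3N^{3}e^{-\lambda}.
\notag
\end{eqnarray}

The sum of these three entropies exceeds $S_{\mathrm{rad}}$ by the conditional
entropy of the label $\cL$, $\cB$, or $\cG$, given the black hole. To bound
it, measure the projector onto the support of $\rho(\cL)$. Guess $\cL$ if the
result is positive, and $\cG$ otherwise. Each history in $\cL$ has
$P(h)>e^{\lambda}/d_{h}$, so the rank of the projector in level $m$ is at most
$r_{m}=e^{-\lambda}d_{m}P(\cL_{m})$, where $\cL_{m}$ is the part of $\cL$
ending at $m$. The probability $\epsilon$ of a wrong guess thus obeys
\begin{equation}
\EE\epsilon\le w+\sum_{m}\left(\frac{r_{m}g_{m}}{d_{m}}
+\sqrt{r_{m}}\,\EE\|Y_{m}\|_{2}\right)\le w+2e^{-\lambda},
\end{equation}
by Eq.~(\ref{flat}) and $\sum_{m}\sqrt{P(\cL_{m})g_{m}}\le1/2$. Data
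processing and Fano's inequality \cite{nc00} bound the conditional entropy by
$-\epsilon\ln\epsilon+2\epsilon$. This is at most
$(\lambda+2)\epsilon+e^{-\lambda}$, because
$-x\ln x\le\lambda x+e^{-\lambda}$. The same inequality and the subadditivity
of $-x\ln x$ give
\begin{equation}
-\sum_{m}f_{m}\ln f_{m}\le-\sum_{m}g_{m}\ln g_{m}+\lambda w+Ne^{-\lambda}.
\end{equation}
Combining these bounds with Eq.~(\ref{three}), we arrive at
\begin{equation}
S_{*}-\EE S_{\mathrm{rad}}\le(3\lambda+2)w+(2\lambda+5+6N^{3})e^{-\lambda}.
\end{equation}
Since $e^{\lambda/2}\ge N^{3}\ge8$, the right side is at most
$4\lambda w+\eta$. This proves Eq.~(\ref{sharp}).

When does the information leave a Schwarzschild black hole? Take levels
equally spaced in area \cite{bm95}, so that $S_{m}=S_{0}-ms$ up to the
rounding of $d_{m}$ to an integer. Let every level have the same finite list
of outcomes with the same probabilities, which models the scale invariance of
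massless emission. Outcome $a$ lowers the entropy by
$x_{a}=8\pi E(M-E/2)=j_{a}s$, where the positive integers $j_{a}$ have no
common factor. With $\langle\cdot\rangle$ the average over one emission,
define
\begin{equation}
R=\frac{\langle-\ln p\rangle}{\langle x\rangle},\qquad
z_{a}=-\ln p_{a}-Rx_{a},\qquad
v=\frac{\langle z^{2}\rangle}{\langle x\rangle}.
\end{equation}
Thus $R$ is the entropy production ratio, and $v$ measures its fluctuations.
We assume $v>0$. Collection stops as soon as the entropy has fallen by at
least $u=ns$, and we write $S=S_{0}-u$. Then
\begin{equation}
J=Ru-S-\ln(k/\ell)+\sum_{i}z_{a_{i}}+O(1).
\end{equation}

The sum runs over a random number of emissions, but it can be rewritten with
exactly $n$ terms. Consider the Markov chain on the pairs $(a,i)$,
$1\le i\le j_{a}$, which moves from $(a,i)$ to $(a,i+1)$, and from $(a,j_{a})$
to $(b,1)$ with probability $p_{b}$. Assign the value $z_{a}$ to the state
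$(a,1)$ and zero to the others. Our sum is the total value of the first $n$
states. By Wald's identities, it has mean zero and variance $vu+O(1)$. The
chain is finite, irreducible, and aperiodic. For such a chain, the
Berry-Esseen theorem states that a centered sum of $n$ terms with positive
asymptotic variance has a distribution function within $O(n^{-1/2})$ of the
corresponding Gaussian, uniformly in its argument \cite{nagaev61,bolt80}.

This theorem determines $f$ and shows that $w=O(\lambda/\sqrt{u})$. We may
take $N$ of order $u$ and $\lambda=7\ln N$, so that $\eta=N^{-1/2}$. For large
$u$, all histories are regular and Eq.~(\ref{main}) applies, provided that
$S\ge8\ln u$ and $\ln(k/\ell)\le S_{0}-8\ln u$. The result is
\begin{equation}
F=\frac{1}{k^{2}}+\frac{1}{2}\left(1-\frac{1}{k^{2}}\right)
\operatorname{erfc}\left[\frac{S+\ln(k/\ell)-R(S_{0}-S)}
{\sqrt{2v(S_{0}-S)}}\right]+O\left(\frac{\ln u}{\sqrt{u}}\right).
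\label{erf}
\end{equation}
The error is meant in the mean absolute sense, and it is uniform in $k$,
$\ell$, and the operators $K_{a}$. \textit{Two numbers taken from the
spectrum, $R$ and $v$, fix the whole recovery curve.} Gaussian laws of this
kind are familiar for memoryless quantum channels \cite{tbr16,wilde26},
whereas here all emissions come from one shrinking system.

For the entropy, the error in Eq.~(\ref{sharp}) becomes
$O(\ln^{2}u/\sqrt{u})$, and $u$ is of order $S_{0}$ near the Page time. At the
Page time itself, $Ru=S$, the variable $J/\sqrt{vu}$ tends to a standard
Gaussian and has a bounded second moment. Equation (\ref{Sstar}) then gives
$\EE S_{\mathrm{rad}}=S-\sqrt{vu/2\pi}+o(\sqrt{u})$, with or without the added
condition on $D_{a}$.

A few cases illustrate these formulas. A constant prefactor $\gamma_{a}=1/Z$
gives $R=1+\ln Z/\langle x\rangle$ and
$v=(R-1)^{2}\mathrm{Var}(x)/\langle x\rangle$. The choice $s=\ln2$, $Z=2$, and
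$j_{a}=1,1,2,2,2,2$ can be realized with $D_{a}=\gamma_{a}1$, and it has
$R=5/3$ and $v=(2/27)\ln2$. Inserting instead the moments of a burst of black
body radiation, $\langle x\rangle=3\ln Z$ and $\mathrm{Var}(x)=12\ln Z$,
returns Zurek's ratio $R=4/3$ \cite{zurek82} together with $v=4/9$. A small
message then emerges at $S=4S_{0}/7$, where the entropy lies
$\sqrt{8/21}\,M_{0}$ below Page's cusp, $M_{0}$ being the initial mass. For an
old black hole, $k\ell=d_{0}$, the numerator in Eq.~(\ref{erf}) becomes
$2\ln k-(R+1)u$, which gives the full profile of the Hayden-Preskill mirror.

The setting of Ref.~\cite{zczy13} is the extreme case $\gamma_{a}=1$. There
$I(h)=S_{0}-S_{h}$, which is their entropy balance, so $R=1$ and $v=0$.
Equation (\ref{main}) still applies, and for $\ell=1$ it gives a step of at
most logarithmic width at $S=(S_{0}-\ln k)/2$. Thus \textit{$R=1$ is not
required for recovery}. It is the smallest ratio that unitarity allows, and a
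larger ratio releases the message while the black hole is larger.

Equations (\ref{main}) and (\ref{sharp}) make no use of the relation between
mass and entropy. They apply equally to charged and rotating black holes, and
to corrected entropy formulas, as long as no emission raises the entropy.
Superradiant emission that increases the area is therefore excluded. We have
also stored the message within a single level. Messages that carry conserved
charges meet further obstructions \cite{nwk23}, and are not treated here.

Can the assumption of unitarity be checked by counting quanta, for instance
through the energy covariances proposed in Ref.~\cite{zczy13}? Replace every
$U_{m}$ by the operation that discards the state of the black hole and
prepares the maximally mixed state of the same level. This dynamics destroys
the message, so that $F=1/k^{2}$ at all times. Yet its histories have exactly
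the probabilities $P(h)$, including every non-thermal correlation. When all
histories are regular and end with entropy at least $S$, Eq.~(\ref{count})
shows that the unitary dynamics has
$\EE\sum_{h}|P_{U}(h)-P(h)|\le\sqrt{2}\,Ne^{-S/2}$. If $D_{a}=\gamma_{a}1$ and
the initial state is microcanonical, the two distributions agree exactly at
any size, since
$\Tr V_{h}V_{h}^{\dagger}=d_{h}\prod_{i}\gamma_{a_{i}}=d_{0}P(h)$. Energy
covariances thus test the spectrum, but they cannot certify that information
is conserved. The two dynamics differ in the coherences between histories.

We have not derived unitarity or scrambling from gravity, and the last example
shows that the spectrum cannot supply them. Once they are granted, however,
the spectrum determines much more than an entropy balance. The tunneling
probabilities give the best fidelity with which a message can be retrieved at
each stage of the evaporation, and they give the shape of the Page curve
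through its peak. Any theory of quantum gravity in which black holes emit and
scramble as assumed here must reproduce both.

\end{document}
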